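# Diffeomorphism Covariant Coherent State Transforms for the Ashtekar–Lewandowski Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashtekar, Lewandowski, Marolf, Mourão and Thiemann constructed a diffeomorphism covariant coherent state transform for a non-faithful measure on the space of generalized connections. They asked whether one exists for the natural, faithful measure $\mu_0$. For every compact connected gauge group, we construct a gauge and diffeomorphism covariant unitary map from $L^2(\mu_0)$ onto the completed space of holomorphic cylindrical functions, taken with respect to a $\sigma$-additive invariant measure. On every graph that contains no embedded analytic circle, it sends all square integrable functions to entire functions. No covariant transform has this property on any other graph. The reason is that every diffeomorphism invariant probability measure on complex connections gives such a circle a holonomy with eigenvalues of modulus one. For unknotted circles in dimension at least three, invariance of the distribution of Wilson loops already implies this. In particular, $SL(2,\mathbb C)$ connections modulo gauge transformations on a three-manifold carry no faithful diffeomorphism invariant probability measure.

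## Contents

1. Introduction
2. Hall transform for actions of compact groups
3. Connections, lines and measures
4. Coherent state transforms and entire transforms
5. A covariant transform for the natural measure
6. The obstruction on analytic circles

Appendix: The group $U(1)$

## 1. Introduction

The Segal–Bargmann transform replaces square integrable functions on a linear space by holomorphic functions on its complexification. Hall [2] found its counterpart for compact Lie groups. Ashtekar, Lewandowski, Marolf, Mourão and Thiemann [1] carried Hall's construction over to the space $\overline{\mathcal A}$ of generalized connections on an analytic manifold $\Sigma$, and obtained two transforms. The first starts from the natural measure $\mu_0$ of [3, 4], but it depends on a length function and is not diffeomorphism covariant. The second is covariant, but it starts from a Baez measure $\tilde\mu_0$ [5], under which every closed analytic curve has trivial holonomy. At the end of [1] they ask whether a covariant transform can produce a holomorphic representation from $L^2(\overline{\mathcal A},\mu_0)$. This paper answers that question.

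The answer has two parts. There is a covariant unitary transform from $L^2(\mu_0)$ onto the completed holomorphic space, so the holomorphic representation exists (Theorem 1). The construction contains the covariant transform of [1] as a special case. However, the definition in [1] also requires the image of every square integrable cylindrical function to be holomorphic, rather than a limit of holomorphic functions. Our transform meets this requirement on all graphs that contain no embedded analytic circle, and on the remaining graphs no covariant transform can meet it (Theorem 3).

Let us recall what was known. Ashtekar and Lewandowski [6] introduced a degenerate Laplace operator on the space of connections that needs no background structure. Thiemann [7] pointed out that the covariant transform of [1] does not supply a positive definite inner product on cylindrical functions, because its measures are not faithful. His complexifier method [8] treats more general transforms, for which the measure on complex connections has to be found separately. The coherent states of [9] apply the Hall transform to each graph on its own. Giving every edge the same heat time is covariant, but it is not consistent under subdivision of edges. To our knowledge, the question of [1] has remained open.

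A second motivation comes from gravity in self-dual variables, where the gauge group is $SL(2,\mathbb C)$. Freidel and Livine [10] and Okołów [11] built Hilbert spaces for non-compact groups graph by graph. Okołów showed that these do not carry the usual multiplication representation. He also reported an argument of Fleischhack, Lewandowski and Sahlmann against certain non-normalizable measures, and noted that no general theorem excluding an invariant measure was known. Theorem 2 is such a theorem for faithful probability measures.

Section 2 adapts Hall's argument to group actions that need not be transitive. Section 3 organizes Baez's vertex variables into a group acting on all connections, and Section 4 fixes the notion of a transform. Section 5 constructs the transform and describes its range. Section 6 proves the obstruction. The Appendix gives explicit formulas for $U(1)$.

## 2. Hall transform for actions of compact groups

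Let $K$ be a compact connected Lie group with complexification $K^{\mathbb C}$. We write $\mathcal O(\cdot)$ for spaces of holomorphic functions. We often use the fact that an element of $\mathcal O(K^{\mathbb C})$ is determined by its restriction to $K$. An irreducible unitary representation $\pi$ of $K$, of dimension $d_\pi$ and character $\chi_\pi$, extends holomorphically to $K^{\mathbb C}$.

A *Hall measure* is a bi-$K$-invariant probability measure $m$ on $K^{\mathbb C}$ with two properties. It has a density with respect to Haar measure that is locally bounded away from zero, and
$$\sigma_\pi=\frac1{d_\pi}\int\|\pi(g^{-1})\|^2\,dm(g)<\infty \tag{1}$$
for all $\pi$, where the norm is the Hilbert–Schmidt norm. Hall [2] proved that convolution with
$$\rho_m(g)=\sum_\pi d_\pi\sigma_\pi^{-1/2}\chi_\pi(g^{-1}),$$
followed by analytic continuation, is unitary from $L^2(K)$ onto $\mathcal O(K^{\mathbb C})\cap L^2(m)$. The averaged heat kernel measure at time $t$ is a Hall measure with $\sigma_\pi=e^{t\delta_\pi}$, where $\delta_\pi$ is the Casimir eigenvalue. A finite product of Hall measures is a Hall measure, and the numbers (1) multiply.

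Now let $M$ be another compact connected Lie group. Suppose that $K^{\mathbb C}$ acts holomorphically on the manifold $M^{\mathbb C}$, and that $K$ preserves $M$ and a probability measure $\lambda$ on $M$. Let $m*\lambda$ be the image of $m\otimes\lambda$ under the action. Put
$$(U(g)F)(z)=F(g^{-1}z),\qquad P_\pi=d_\pi\int_K\chi_\pi(k^{-1})\,U(k)\,dk. \tag{2}$$
On $L^2(\lambda)$ the $P_\pi$ are the orthogonal projections onto the isotypic subspaces. They also preserve $\mathcal O(M^{\mathbb C})$. The next lemma is Hall's Schur orthogonality computation, carried out without assuming transitivity.

**Lemma 1.** *For every $F\in\mathcal O(M^{\mathbb C})$,*
$$\int|F|^2\,d(m*\lambda)=\sum_\pi\sigma_\pi\|P_\pi F\|_\lambda^2,$$
*where both sides may be infinite.*

*Proof.* The identity $P_\pi U(g)F=U(g)P_\pi F$ holds for $g\in K$, hence for $g\in K^{\mathbb C}$. By Parseval's identity and Tonelli's theorem,
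$$\int|F|^2d(m*\lambda)=\int\|U(g^{-1})F\|_\lambda^2\,dm(g)=\sum_\pi\int\|U(g^{-1})P_\pi F\|_\lambda^2\,dm(g).$$
The $K$-translates of $P_\pi F$ span a finite dimensional space. This space and its subspace of $\lambda$-null functions are stable under $K$, hence under $K^{\mathbb C}$. Their quotient is an orthogonal sum of copies of $\pi$.

By invariance of $m$, the operator $\int\pi(g^{-1})^*\pi(g^{-1})\,dm(g)$ commutes with $\pi(K)$. It is therefore scalar, and its trace shows that the scalar is $\sigma_\pi$. So the term indexed by $\pi$ equals $\sigma_\pi\|P_\pi F\|_\lambda^2$. ∎

## 3. Connections, lines and measures

### 3.1. The spaces $\overline{\mathcal A}$ and $\overline{\mathcal A}^{\mathbb C}$

We use the framework of [1]. Let $\Sigma$ be a connected, second countable analytic manifold of positive dimension, and let $\mathrm{Diff}$ be its group of analytic diffeomorphisms. Let $G$ be a nontrivial compact connected Lie group. We realize it inside some $SU(d)$, so that $G^{\mathbb C}\subset SL(d,\mathbb C)$.

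An *edge* is an oriented compact arc in an embedded open analytic curve. A *graph* is a finite set of edges that meet only at endpoints. We write $\gamma'\ge\gamma$ if every edge of $\gamma$ is composed of edges of $\gamma'$ and their inverses. This order is directed. An *analytic circle* is a compact, connected, one-dimensional analytic submanifold of $\Sigma$. It has neither corners nor self-intersections.

For a closed subgroup $H\subset GL(d,\mathbb C)$, let $\overline{\mathcal A}_H$ be the set of maps $A$ from edges to $H$ such that
$$A(e^{-1})=A(e)^{-1},\qquad A(e_1e_2)=A(e_1)A(e_2)$$
whenever the path $e_1e_2$ (first $e_1$, then $e_2$) is an edge. We write $\overline{\mathcal A}$ for $H=G$ and $\overline{\mathcal A}^{\mathbb C}$ for $H=G^{\mathbb C}$. Restriction to a graph with $E$ edges maps these spaces onto $\mathcal A_\gamma=G^E$ and $\mathcal A_\gamma^{\mathbb C}=(G^{\mathbb C})^E$. We identify functions on the latter spaces with their pullbacks, which are called *cylindrical*.

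The group $\overline{\mathcal G}=G^\Sigma$ acts by $(gA)(e)=g_pA(e)g_q^{-1}$, where $e$ runs from $p$ to $q$. The group $\mathrm{Diff}$ acts by $(\varphi A)(e)=A(\varphi^{-1}e)$.

Let $\mathrm{Pol}_\gamma$ be the algebra of polynomials in the matrix entries of $A(e)$, $e\in\gamma$, and let $\mathrm{Pol}=\bigcup_\gamma\mathrm{Pol}_\gamma$. The algebra $\mathrm{Pol}_\gamma$ is dense in $C(\mathcal A_\gamma)$. We use the same symbol for a polynomial on $\overline{\mathcal A}$ and for its unique holomorphic extension.

### 3.2. Lines, cuts and the group $\mathcal K$

A *line* is a germ of an unoriented embedded analytic curve at a point of $\Sigma$, its base point. Each line has two *sides*. By the identity theorem, distinct lines with the same base point have representatives that meet only at that point. Consequently the set $\mathcal L$ of lines, with embedded open analytic arcs as charts, is a Hausdorff one-manifold. The base point map $\mathcal L\to\Sigma$ is locally injective, and every edge lifts to an arc in $\mathcal L$.

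A compact component of $\mathcal L$ will be called a *closed curve*. Its image in $\Sigma$ may intersect itself.

**Definition 1.** A *cut set* is a $\mathrm{Diff}$-invariant subset $S\subset\mathcal L$ that meets the lift of each edge in a finite set. The *sites* for $S$ are the lines not in $S$, together with the sides of the lines in $S$. The set of sites is denoted by $\mathcal X$.

The empty set is a cut set. We also use the set $S_0$ of lines that belong to a closed curve and share their base point with another line of that same closed curve.

Fix a cut set $S$. At each of its ends, an edge $e$ occupies one side of a line. It therefore determines an initial site $a(e)$ and a final site $b(e)$. Call $e$ *uncut* if the interior of its lift misses $S$. Put
$$\mathcal K=G^{\mathcal X},\qquad \mathcal K^{\mathbb C}=(G^{\mathbb C})^{\mathcal X},$$
and for uncut edges define
$$(kA)(e)=k_{a(e)}\,A(e)\,k_{b(e)}^{-1}. \tag{3}$$
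If an uncut edge is written as $e_1e_2$, then $b(e_1)=a(e_2)$, so (3) is multiplicative. It extends uniquely to all edges by splitting them at their cuts. This defines actions of $\mathcal K$ on $\overline{\mathcal A}$ and of $\mathcal K^{\mathbb C}$ on $\overline{\mathcal A}^{\mathbb C}$. Gauge transformations are the elements of $\mathcal K$ that depend only on the base point. For $S=\emptyset$, the $k_x$ are Baez's vertex variables [5].

A graph is *adapted* if its edges are uncut. Splitting the edges of any graph $\gamma$ at their cuts gives an adapted graph $\gamma^+\ge\gamma$. For adapted $\gamma$, let $X_\gamma$ be the finite set of sites at the ends of its edges. Then $\mathcal K$ acts on $\mathcal A_\gamma$ through $K_\gamma=G^{X_\gamma}$. We call a closed curve *uncut* if it misses $S$.

**Lemma 2.**

*(i) $S_0$ is a cut set, and its uncut closed curves are the lifts of the analytic circles.*

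*(ii) Let $\gamma$ be adapted to a cut set. Two points of $\mathcal A_\gamma$ lie in the same $K_\gamma$-orbit if and only if their holonomies around each uncut closed curve with image in $\gamma$ are conjugate. The same holds for the complexifications.*

*Proof.* (i) Invariance is clear. For a closed curve $c$, consider the pairs of distinct lines of $c$ with equal base points. They form a closed subset of $c\times c$, because the base point map is locally injective. This subset is discrete, because distinct germs meet only at their base point. Hence it is finite. An edge lifts into a single component of $\mathcal L$, so $S_0$ is a cut set. Finally, $c$ misses $S_0$ exactly when it maps injectively to $\Sigma$.

(ii) Form the abstract graph with vertex set $X_\gamma$ and with the edges of $\gamma$. For $S=\emptyset$ this is the Baez-equivalence graph of [1]. By (3), $K_\gamma$ is its ordinary gauge group. Each side of a line is occupied by at most one edge end, so all vertices have valence at most two. The components are therefore paths and cycles.

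The edges of a cycle lift to a compact, open, connected subset of $\mathcal L$ that misses $S$, that is, to an uncut closed curve. Conversely, an uncut closed curve with image in $\gamma$ is covered by lifts of edges and gives a cycle. On a path, all holonomies can be gauged to $1$. On a cycle, all but one can be gauged to $1$, and the last is then determined up to conjugation. ∎

### 3.3. Measures

A *cylindrical measure* on $\overline{\mathcal A}_H$ is a consistent family of Borel probability measures on the spaces $H^E$. On the compact space $\overline{\mathcal A}$, these are the same as regular Borel probability measures.

Two $\mathrm{Diff}$-invariant examples matter here. The measure $\mu_0$ has Haar measure as each marginal, so by (3) it is $\mathcal K$-invariant for every cut set. For $S=\emptyset$, the Baez measure $\tilde\mu_0$ is the image of Haar measure on $\mathcal K$ under $k\mapsto k\mathbf 1$, where $\mathbf 1$ is the trivial connection. It too is $\mathcal K$-invariant.

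Given a $\mathcal K$-invariant measure $\mu$ on $\overline{\mathcal A}$ and a Hall measure $m$ on $G^{\mathbb C}$, define
$$\nu=\text{the image of } m^{\otimes\mathcal X}\otimes\mu\text{ under }(g,A)\mapsto gA. \tag{4}$$
Each holonomy of $gA$ depends continuously on finitely many $g_x$ and finitely many holonomies of $A$. Thus $\nu$ is a $\sigma$-additive probability measure on the $\sigma$-algebra generated by the cylinder sets of $\overline{\mathcal A}^{\mathbb C}$. It is $\mathcal K$-invariant because $m$ is left $G$-invariant. For adapted graphs,
$$\nu_\gamma=m^{\otimes X_\gamma}*\mu_\gamma. \tag{5}$$

## 4. Coherent state transforms and entire transforms

In this section $\mu$ and $\nu$ are arbitrary cylindrical measures on $\overline{\mathcal A}$ and $\overline{\mathcal A}^{\mathbb C}$. The space $L^2(\nu)$ is the completion of $\bigcup_\gamma L^2(\nu_\gamma)$. For the measure (4), this is the usual $L^2$ space.

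Let $\mathcal O_\gamma(\nu)\subset L^2(\nu_\gamma)$ consist of the classes that have a representative in $\mathcal O(\mathcal A_\gamma^{\mathbb C})$. Let $\mathcal H_\gamma(\nu)$ be its closure, and let $\mathcal H(\nu)$ be the closure of the union of these spaces. The space $\mathcal H(\nu)$ is the target space used in [1].

**Definition 2.** A *coherent state transform* is a linear isometry $Z:L^2(\mu)\to\mathcal H(\nu)$ such that $ZL^2(\mu_\gamma)\subset\mathcal H_\gamma(\nu)$ for all $\gamma$. It is *covariant* if $\overline{\mathcal G}$ and $\mathrm{Diff}$ preserve both measures and commute with $Z$.

**Definition 3.** A coherent state transform is *entire on* $\gamma$ if $ZL^2(\mu_{\gamma'})\subset\mathcal O_{\gamma'}(\nu)$ for every $\gamma'\le\gamma$.

An isometric transform in the sense of [1, Definition 6] is entire on all graphs. Definition 2 prescribes no integral kernel, so the obstruction of Section 6 applies whatever the form of the transform. The transform we construct is a convolution of Hall's type.

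If $Z$ is onto, conjugation by $Z$ carries the multiplication representation of the holonomy algebra to $\mathcal H(\nu)$. This is the holomorphic representation sought in [1].

## 5. A covariant transform for the natural measure

### 5.1. The transform and the main result

Fix a cut set $S$, a Hall measure $m$ on $G^{\mathbb C}$, and a measure $\mu$ invariant under $\mathcal K$ and $\mathrm{Diff}$. Let $\nu$ be given by (4).

An irreducible representation of the compact group $\mathcal K$ has the form $\pi=\bigotimes_x\pi_x$, with all but finitely many $\pi_x$ trivial. Put $\sigma_\pi=\prod_x\sigma_{\pi_x}$, and define $P_\pi$ by (2) with $\mathcal K$ in place of $K$. For $f\in\mathrm{Pol}$, set
$$Zf=\sum_\pi\sigma_\pi^{-1/2}P_\pi f, \tag{6}$$
regarded as a function on $\overline{\mathcal A}^{\mathbb C}$. If $f\in\mathrm{Pol}_\gamma$ with $\gamma$ adapted, this reads
$$(Zf)(A)=\int_{K_\gamma}f(k^{-1}A)\prod_{x\in X_\gamma}\rho_m(k_x)\,dk_x.$$
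For $S=\emptyset$ this is the smoothing operator of [1, Section 6], up to the convention $k\leftrightarrow k^{-1}$. The new ingredients are the target measure (4) and the cuts.

**Theorem 1.**

*(i) Formula (6) extends to a covariant coherent state transform. It is unitary from $L^2(\mu)$ onto $\mathcal H(\nu)$, and it maps $L^2(\mu_\gamma)$ onto $\mathcal H_\gamma(\nu)$ for every graph $\gamma$.*

*(ii) Suppose that the holonomy around each uncut closed curve with image in $\gamma$ lies, $\mu$-almost surely, in a fixed finite union of conjugacy classes. Then $Z$ is entire on $\gamma$.*

*(iii) Let $\mu=\mu_0$ and $S=S_0$. Then no nonzero holomorphic cylindrical function is $\nu$-null, and $Z$ is entire on every graph $\gamma$ that contains no analytic circle. For such a graph, $\nu_\gamma$ is equivalent to Haar measure, and*
$$Z:L^2(\mathcal A_\gamma,\mu_{0,\gamma})\longrightarrow\mathcal O(\mathcal A_\gamma^{\mathbb C})\cap L^2(\nu_\gamma)$$
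*is a unitary map onto a space with bounded point evaluations.*

For $S=\emptyset$ and $\mu=\tilde\mu_0$, the measure $\nu$ is the Baez measure built from $m$, and all closed curves have trivial holonomy. Parts (i) and (ii) then recover the covariant transform of [1, Theorem 2].

In case (iii), boundedness of evaluation gives vectors $\psi_z\in L^2(\mu_{0,\gamma})$ with $(Zf)(z)=\langle\psi_z,f\rangle$. These are the coherent states. Unitarity says that $\int|\psi_z\rangle\langle\psi_z|\,d\nu_\gamma(z)=1$ weakly.

The proof occupies the next four subsections.

### 5.2. Consistency

Formula (6) involves no choice of graph. We must check that it respects every graph, including those that are not adapted.

**Lemma 3.** *For every graph $\gamma$, each $P_\pi$ preserves $\mathrm{Pol}_\gamma$ and $\mathcal O(\mathcal A_\gamma^{\mathbb C})$. The sum (6) is finite and defines a bijection of $\mathrm{Pol}_\gamma$.*

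*Proof.* Suppose first that $\gamma$ is adapted. On functions over $\gamma$, the operator $P_\pi$ vanishes unless $\pi$ factors through $K_\gamma$. In that case it is the corresponding projection for $K_\gamma$. This group acts by left and right translations of $G^E$, and the translates of a polynomial span a finite dimensional space of polynomials. The claims follow.

For general $\gamma$, let $N$ be the group of gauge transformations at those vertices of $\gamma^+$ that are not vertices of $\gamma$. A holomorphic function or polynomial over $\gamma^+$ comes from one over $\gamma$ exactly when it is $N^{\mathbb C}$-invariant, or equivalently $N$-invariant. Since $N\subset\mathcal K$ and $P_\pi$ commutes with $U(\mathcal K)$, this condition is preserved. ∎

### 5.3. Unitarity

**Lemma 4.** *$Z$ extends to a unitary map $L^2(\mu)\to\mathcal H(\nu)$ that carries each $L^2(\mu_\gamma)$ onto $\mathcal H_\gamma(\nu)$.*

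*Proof.* By (5) and Lemma 1, every holomorphic cylindrical function satisfies
$$\|F\|_\nu^2=\sum_\pi\sigma_\pi\|P_\pi F\|_\mu^2. \tag{7}$$
Hence $\|Zf\|_\nu=\|f\|_\mu$ on $\mathrm{Pol}$, and $Z$ extends to an isometry. By Lemma 3, $ZL^2(\mu_\gamma)$ is the closure of $\mathrm{Pol}_\gamma$ in $L^2(\nu_\gamma)$.

It remains to show that this closure contains every square integrable $F\in\mathcal O(\mathcal A_\gamma^{\mathbb C})$. Applying (7) to the remainders shows that $\sum_\pi P_\pi F$ converges to $F$ in $L^2(\nu)$. Choose $f_j\in\mathrm{Pol}_\gamma$ converging to $F|_{\mathcal A_\gamma}$ in $L^2(\mu)$. For each fixed $\pi$, (7) gives
$$\|P_\pi f_j-P_\pi F\|_\nu\le\sigma_\pi^{1/2}\|f_j-F\|_\mu\longrightarrow0.$$
So every $P_\pi F$ lies in the closure, and therefore so does $F$. ∎

If $\mu=\mu_0$ and $\|F\|_\nu=0$, then (7) shows that $F$ vanishes on $\mathcal A_\gamma$, hence identically. This proves the first assertion of Theorem 1(iii).

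### 5.4. Analyticity

**Lemma 5.** *Under the hypothesis of Theorem 1(ii), $\mathcal O_\gamma(\nu)$ is closed.*

*Proof.* Let $\gamma$ first be adapted. By Lemma 2, $\mu_\gamma$ is carried by finitely many distinct orbits $K_\gamma A_i$, with positive weights $w_i$. Its restriction to each orbit is invariant. By (5) and right invariance of $m$,
$$\int|F|^2d\nu_\gamma=\sum_iw_i\int_{K_\gamma^{\mathbb C}}|F(gA_i)|^2\,dm^{\otimes X_\gamma}(g). \tag{8}$$

Elements of $G$ are semisimple, so their conjugacy classes in $G^{\mathbb C}$ are closed [12]. Characters show that elements which are not conjugate in $G$ are not conjugate in $G^{\mathbb C}$. By Lemma 2, the orbits $O_i=K_\gamma^{\mathbb C}A_i$ are therefore disjoint closed complex submanifolds of $\mathcal A_\gamma^{\mathbb C}$.

Let $(F_j)$ be a sequence of holomorphic functions that is Cauchy in $L^2(\nu_\gamma)$. The density of $m$ is locally bounded below. So (8) and the mean value inequality imply that $g\mapsto F_j(gA_i)$ converges locally uniformly. The orbit map has local holomorphic sections, so $F_j$ converges on each $O_i$ to a holomorphic function.

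A holomorphic function on a closed complex submanifold of a Stein manifold extends to the whole manifold [13, Chapter VII]. Since $\mathcal A_\gamma^{\mathbb C}$ is Stein, we obtain a holomorphic representative of the $L^2$ limit.

For general $\gamma$, apply this argument to $\gamma^+$. A limit of elements of $\mathcal O_\gamma(\nu)$ is invariant under the group $N$ of Lemma 3, and it has a holomorphic representative over $\gamma^+$. Since $\nu$ is $N$-invariant, averaging over $N$ gives a holomorphic representative over $\gamma$. ∎

The hypothesis passes from $\gamma$ to every $\gamma'\le\gamma$. Lemmas 4 and 5 thus prove Theorem 1(ii).

Now let $S=S_0$, and suppose that $\gamma$ contains no analytic circle. By Lemma 2 the hypothesis is vacuous, and $\mathcal A^{\mathbb C}_{\gamma^+}$ is a single orbit. Formula (8) and the mean value inequality then bound all point evaluations. Moreover, $\nu_\gamma$ is the image of a measure with positive density under a surjective submersion, so it is equivalent to Haar measure. This proves the rest of (iii).

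### 5.5. Covariance

**Lemma 6.** *The transform $Z$ is covariant.*

*Proof.* The group $\mathcal K$, which contains $\overline{\mathcal G}$, preserves $\mu$ and $\nu$ and commutes with each $P_\pi$. It therefore commutes with $Z$.

A diffeomorphism $\varphi$ permutes the sites, because $S$ is invariant. The induced automorphism of $\mathcal K^{\mathbb C}$ preserves $m^{\otimes\mathcal X}$ and satisfies $\varphi(gA)=(\varphi g)(\varphi A)$. So $\varphi$ preserves $\nu$. It also conjugates $P_\pi$ into $P_{\pi'}$, where $\pi'$ is obtained by permuting the factors of $\pi$. Since $\sigma_{\pi'}=\sigma_\pi$, it commutes with (6), and by continuity with $Z$. ∎

This completes the proof of Theorem 1.

### 5.6. The completed space

The authors of [1] also asked for a better understanding of the completion that occurs in their theorem. For $\mu=\mu_0$, our completion has a simple description. Let $E_\gamma$ and $E_\gamma^{\mathbb C}$ be the conditional expectations onto $L^2(\mu_{0,\gamma})$ and $L^2(\nu_\gamma)$.

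**Proposition 1.** *For $\mu=\mu_0$ we have $E_\gamma^{\mathbb C}Z=ZE_\gamma$, and*
$$\mathcal H(\nu)=\{F\in L^2(\nu):E_\gamma^{\mathbb C}F\in\mathcal H_\gamma(\nu)\text{ for all }\gamma\}.$$
*There is no point of $\overline{\mathcal A}^{\mathbb C}$ at which evaluation is bounded on all of $\mathrm{Pol}$.*

*Proof.* The operator $E_\gamma$ integrates over additional edges and averages over gauge transformations at subdivision points. It thus maps $\mathrm{Pol}$ into $\mathrm{Pol}_\gamma$. It commutes with each $P_\pi$, since $P_\pi$ is self-adjoint and preserves $L^2(\mu_{0,\gamma})$.

If $\gamma$ is adapted, $E_\gamma$ commutes with $U(\mathcal K)$, and hence with $U(\mathcal K^{\mathbb C})$ on polynomials. For $F\in\mathrm{Pol}$ and a bounded measurable function $\phi$ on $\mathcal A_\gamma^{\mathbb C}$, we get
$$\int F(gA)\phi(gA)\,d\mu_0(A)=\int(E_\gamma F)(gA)\phi(gA)\,d\mu_0(A).$$
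Integrating over $g$ gives $E_\gamma^{\mathbb C}F=E_\gamma F$. For general $\gamma$, use $\gamma^+$ and then average over $N$, which preserves both $\nu$ and $\phi$. The intertwining relation follows. It gives the description of $\mathcal H(\nu)$, because $F=\lim_\gamma E_\gamma^{\mathbb C}F$ for all $F\in L^2(\nu)$.

For the last claim, take disjoint uncut edges $e_1,e_2,\dots$ and a nontrivial irreducible representation $\tau$ of $G$. By (7), the entries of the matrices $\tau(A(e_j))$ are orthogonal in $L^2(\nu)$ and have a common norm. If evaluation at $A$ were bounded, Bessel's inequality would give $\tau(A(e_j))\to0$. The dual representation would likewise give $\tau(A(e_j))^{-1}\to0$, which is impossible. ∎

## 6. The obstruction on analytic circles

### 6.1. The obstruction and the main result

Let $H\subset GL(d,\mathbb C)$ be any closed subgroup. For each graph, consider the $\sigma$-algebra on $H^E$ generated by the Wilson loops $\operatorname{tr}A(\beta)$, where $\beta$ is a closed edge path. A *Wilson loop measure* is a consistent family of probability measures on these $\sigma$-algebras. Every cylindrical probability measure on connections modulo gauge transformations restricts to one.

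An analytic circle is *unknotted* if it is smoothly isotopic to a round circle in an analytic chart $\mathbb R^{\dim\Sigma}\to\Sigma$.

**Theorem 2.** *Let $\alpha$ be an analytic circle. In each of the following cases, all eigenvalues of the holonomy around $\alpha$ have modulus one, $\nu$-almost surely.*

*(a) $\nu$ is a $\mathrm{Diff}$-invariant cylindrical measure on $\overline{\mathcal A}_H$.*

*(b) $\dim\Sigma\ge3$, the circle $\alpha$ is unknotted, and $\nu$ is a $\mathrm{Diff}$-invariant Wilson loop measure.*

*(c) $\nu$ is a cylindrical measure on $\overline{\mathcal A}^{\mathbb C}$ whose $L^2$ norm is finite and $\mathrm{Diff}$-invariant on $\mathrm{Pol}$.*

No integrability is assumed in (a) or (b). For $H=SL(2,\mathbb C)$, part (b) says that $\operatorname{tr}A(\alpha)\in[-2,2]$ almost surely. Some nonzero, bounded, continuous function of this Wilson loop therefore has norm zero, and the measure is not faithful.

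A topological hypothesis is needed in (b). On $S^1\times S^2$, take the flat $\mathbb C^*$-connections with holonomies $2$ and $1/2$, each with probability $1/2$. They define an invariant Wilson loop measure.

**Theorem 3.** *If a covariant coherent state transform on $L^2(\mu)$ is entire on a graph containing an analytic circle, then the holonomy around that circle lies $\mu$-almost surely in finitely many conjugacy classes. Moreover, the following conditions on a graph $\gamma$ are equivalent.*

1. *$\gamma$ contains no analytic circle.*
2. *The transform of Theorem 1(iii) is entire on $\gamma$.*
3. *Some covariant coherent state transform on $L^2(\mu_0)$ is entire on $\gamma$.*
4. *Some $\mathrm{Diff}$-invariant cylindrical measure on $\overline{\mathcal A}^{\mathbb C}$ has a marginal of full support on $\mathcal A_\gamma^{\mathbb C}$.*

We prove these theorems after two lemmas. The first supplies the analytic diffeomorphisms we need. The second turns the resulting symmetries into a statement about eigenvalues.

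### 6.2. Analytic isotopies

Let $Y$ be a finite disjoint union of circles with finitely many marked points. Some marked points are grouped into disjoint pairs, the two points of a pair lying on different circles. A $C^1$ immersion $\iota:Y\to\Sigma$ is *admissible* if it identifies exactly these pairs and the two tangent lines at each resulting crossing are distinct. An *isotopy* is a $C^1$-continuous path of admissible maps.

We use two classical results. A second countable real analytic manifold embeds as a closed analytic submanifold of a Euclidean space [14]. On such a manifold, every coherent analytic sheaf has vanishing first cohomology [15].

**Lemma 7.** *Let $(\iota_t)_{0\le t\le1}$ be an isotopy such that $\iota_0$ and $\iota_1$ map each circle onto an analytic circle. Then some $\varphi\in\mathrm{Diff}$ carries $\iota_0(Y)$ onto $\iota_1(Y)$, matching the marked points and the oriented arcs between them as the isotopy does.*

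*Proof.* Embed $\Sigma$ as a closed analytic submanifold of $\mathbb R^q$, and let $r$ be the analytic retraction of a tubular neighbourhood. Trigonometric polynomials approximate periodic functions in $C^1$, and finitely many values can be kept fixed by interpolation.

At each end of the isotopy, the given parametrization differs from an analytic one, proportional to arc length, by diffeomorphisms of circles. Approximate these by analytic diffeomorphisms with the same marked values, and interpolate linearly. This allows us to assume that $\iota_0$ and $\iota_1$ are analytic.

Consider the Banach space of $C^1$ maps $u:Y\to\mathbb R^q$ that take equal values on each pair. Those for which $r\circ u$ is defined and admissible form an open set. Indeed, near a crossing the two branches stay in cones that meet only at their apex, and elsewhere the usual stability of embeddings applies. Analytic maps are dense in this Banach space, so the isotopy can be replaced by a polygonal path with analytic vertices. It thus suffices to treat
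$$\iota_t=r\circ\big((1-t)u_0+tu_1\big),$$
with $u_0,u_1$ analytic. This map is admissible for $t$ in the closure of some bounded open interval $I\supset[0,1]$.

The set $X=\{(\iota_t(y),t)\}$ is closed in $\Sigma\times I$. Away from crossings it is an analytic surface. Near a crossing, write the branches in a chart as $c_1(x_1,t)$ and $c_2(x_2,t)$, with $c_1(0,t)=c_2(0,t)$. Use the local coordinates defined by
$$(x,t)\longmapsto\Big(c_1(x_1,t)+c_2(x_2,t)-c_1(0,t)+\sum_{j\ge3}x_j\xi_j,\ t\Big),$$
where the vectors $\xi_j$ complete the two tangents to a basis. In these coordinates, $X$ is the union of the $(x_1,t)$-plane and the $(x_2,t)$-plane. Its ideal sheaf is generated by $x_1x_2,x_3,x_4,\dots$ and so is coherent.

Analytic functions $f_1,f_2$ on the two planes that agree on their intersection have the local extension $f_1(x_1,t)+f_2(x_2,t)-f_1(0,t)$. Since the first cohomology of the ideal sheaf vanishes, every function on $X$ that is analytic on each sheet extends analytically to $\Sigma\times I$.

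The velocity $v=\partial_t\iota_t$ is well defined on $X$, and its components satisfy $|v_j|<c$ for some constant $c$. Extend $\operatorname{artanh}(v_j/c)$ to an analytic function $V_j$, and project the vector $(c\tanh V_j)_j$ orthogonally onto $T\Sigma$. The result is a bounded, analytic, time dependent vector field that equals $v$ on $X$. Since $\Sigma$ is closed in $\mathbb R^q$, its flow exists for $0\le t\le1$. The time one map satisfies $\varphi\circ\iota_0=\iota_1$. ∎

In applications the marked points may slide along the circles without colliding, since such motion can be absorbed into the parametrization.

### 6.3. Random arrays of traces

We write $\sim$ for equality in distribution. We use Ryll-Nardzewski's theorem [16]: an infinite random sequence in a Polish space is exchangeable if all its increasing subsequences have the same distribution.

**Lemma 8.** *Let $a_k(i,j)$, for $i,j,k\in\mathbb Z$, be complex random variables with the following properties.*

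*(A) Almost surely, for every finite $I\subset\mathbb Z$ there are $h,B_i\in GL(d,\mathbb C)$ such that*
$$a_k(i,j)=\operatorname{tr}(B_i^{-1}h^kB_j)\qquad(i,j\in I,\ k\in\mathbb Z). \tag{9}$$

*(B) For $i_1<\dots<i_n$, the distribution of $(a_k(i_p,i_q))_{k,p,q}$ depends only on $n$.*

*(C) $(a_k(1,2))_k\sim(a_{k+1}(2,1))_k$.*

*Then almost surely the eigenvalues of $h$, which are determined by the numbers $a_k(1,1)$, have modulus one.*

*Proof.* We first show that the indices $1$ and $2$ can be exchanged. Regard the array as a matrix $M$ with rows $(k,i)$ and columns $j$. By (9), its rank is at most $d^2$.

Let $J=\{0,-1,-2,\dots\}$, and let $M_J$ be the submatrix with $i,j\in J$. The ranks of $M_J$ and $M$ are increasing limits of ranks for $n$ indices, so by (B) they have the same distribution. The first is at most the second, so they are almost surely equal.

In a fixed enumeration, choose the first invertible square submatrix $M_{R,C}$ of $M_J$ of maximal size. Equality of the ranks gives
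$$a_k(i,j)=M_{(k,i),C}\,M_{R,C}^{-1}\,M_{R,j}. \tag{10}$$
For $i\ge1$, let $W_i$ be the collection of all $a_k(p,q)$ with $p,q\in J\cup\{i\}$. By (10), there are fixed Borel functions $\Phi_k$ with $a_k(i,j)=\Phi_k(W_i,W_j)$ for $i,j\ge1$. By (B) and Ryll-Nardzewski's theorem, the sequence $(W_i)$ is exchangeable. Hence
$$(a_k(1,2))_k\sim(a_k(2,1))_k.$$
Together with (B) and (C), this shows that $(a_k(i,j))_k$ is stationary in $k$ whenever $i\ne j$.

For such $i,j$, put $x_k=(a_k(i,j),\dots,a_{k+d-1}(i,j))$. Stationarity and Fatou's lemma give
$$\Pr(\|x_k\|\to\infty)\le\Pr(\|x_0\|>c)$$
for every $c$. So almost surely $\|x_k\|$ does not tend to infinity, either as $k\to+\infty$ or as $k\to-\infty$.

Take a representation (9) with $I=\{1,\dots,d^2+1\}$. Let $P$ be the spectral projection of $h$ for the eigenvalues of modulus greater than one. By the Cayley–Hamilton theorem, $x_k$ evolves under the companion matrix of the characteristic polynomial of $h$. Its component in the expanding subspace corresponds to the sequence $\operatorname{tr}(B_i^{-1}h^kPB_j)$. A nonzero component would force $\|x_k\|\to\infty$. Therefore
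$$\operatorname{tr}(B_i^{-1}PB_j)=\delta_{ij}\operatorname{rank}P\qquad(i,j\in I).$$
The left side is a matrix of size $d^2+1$ and rank at most $d^2$, so $P=0$. The same argument with $k\to-\infty$ excludes eigenvalues of modulus less than one. ∎

### 6.4. Holonomy of a circle

We now prove Theorem 2. Each case involves only countably many random variables, which Kolmogorov's theorem places on one probability space. For fixed $I$, the arrays of the form (9) make up a $\sigma$-compact, hence Borel, set. So property (A) passes from the individual graphs to that space.

Parametrize $\alpha$ by $\mathbb R/\mathbb Z$. For real $u,v$, let $A[u,v]$ be the holonomy along $\alpha$ from parameter $u$ to parameter $v$. Put $h=A[0,1]$. Fix a strictly increasing family $(\theta_i)_{i\in\mathbb Z}$ in $(0,\tfrac12)$.

*Proof in case (a).* Set
$$a_k(i,j)=\operatorname{tr}A[\theta_i,\theta_j+k].$$
Property (A) holds with $B_i=A[0,\theta_i]$. By Lemma 7, any motion of finitely many points along $\alpha$ that preserves their cyclic order is realized by a diffeomorphism preserving $\alpha$. This gives (B). The motion from $(\theta_1,\theta_2)$ to $(\theta_2,\theta_1+1)$ gives (C). Lemma 8 applies. ∎

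*Proof in case (b).* The open paths used in (a) must now be closed up without losing their symmetries.

Write $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$, and consider three kinds of round circles.

- The circle $C\subset\mathbb C\times\{0\}$ consists of the points
$$w_\theta=\frac{3+e^{2\pi i\theta}}{3-e^{2\pi i\theta}}.$$
It has the segment $[\tfrac12,2]$ as a diameter.
- The circle $D$ is the axis $(\{0\}\times\mathbb R)\cup\{\infty\}$.
- For $0\le\theta\le\frac12$, the circle $T_\theta$ is centred at the origin and passes through $(w_\theta,0)$ and $q_\theta=(0,|w_\theta|)$.

Since
$$|w_\theta|^2=\frac{10+6\cos2\pi\theta}{10-6\cos2\pi\theta}$$
is strictly decreasing on $[0,\frac12]$, the circles $T_\theta$ lie on distinct concentric spheres and are disjoint. Each meets $C$ once and $D$ twice, always at right angles. The circles $C$ and $D$ are disjoint. Thus $C$, $D$ and any finite number of the $T_\theta$ form an admissible configuration.

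None of these circles passes through $(-1,0)$. Send that point to infinity by a Möbius transformation, and place the resulting $\mathbb R^3$ in an analytic chart of $\Sigma$. All the circles become analytic circles in $\Sigma$. Since $\alpha$ is unknotted, Lemma 7 allows us to assume that $\alpha=C$, parametrized by $\theta$.

Let $t_i$ be the quarter of $T_{\theta_i}$ from $w_{\theta_i}$ to $q_{\theta_i}$. Define the loop $\beta_k(i,j)$ as follows. Start at $q_{\theta_i}$ and follow $t_i^{-1}$. Run along $C$ from parameter $\theta_i$ to parameter $\theta_j+k$. Follow $t_j$, and return to $q_{\theta_i}$ along the positive half of the axis $D$. Put
$$a_k(i,j)=\operatorname{tr}A(\beta_k(i,j)).$$

Let $s_i$ be the segment of the positive half-axis from $q_{\theta_i}$ to $(0,3)$. Property (A) holds with
$$B_i=A[0,\theta_i]\,A(t_i)\,A(s_i).$$
Moving finitely many parameters within $[0,\frac12]$ while keeping their order gives an isotopy. Lemma 7 therefore gives (B).

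For (C), we may move the two parameters to $\theta_1=0$ and $\theta_2=\frac12$. Consider the Möbius maps of $\mathbb C\cup\{\infty\}$ that multiply $(w-1)/(w+1)$ by $e^{2\pi is}$. Let $R_s$ be their Poincaré extensions to $S^3$. They fix $(-1,0)$ and send $w_\theta$ to $w_{\theta+s}$. The map $R_{1/2}$ extends $w\mapsto1/w$ and is given by
$$R_{1/2}(w,z)=\frac{(\bar w,z)}{|w|^2+z^2}.$$
It preserves $C$, $D$ and the positive half-axis. It exchanges $T_0$ with $T_{1/2}$, and $t_1$ with $t_2$. Hence $(R_s)_{0\le s\le1/2}$ is an isotopy from $C\cup D\cup T_0\cup T_{1/2}$ to itself that carries $\beta_k(1,2)$ to $\beta_{k+1}(2,1)$ for every $k$. Lemma 7 gives (C).

Since $a_k(1,1)=\operatorname{tr}h^k$, Lemma 8 completes the proof. ∎

*Proof in case (c).* We use the observation that diffeomorphism invariance makes inner products constant along a family of curves, which appears in [17, Appendix C]. All parameters below are rational.

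Put $Q(u,v)=A[u,v]A[u,v]^*$. This matrix is positive and has determinant one. For fixed $u$ and for $v,v'\in(u,u+1)$, the number
$$\int\operatorname{tr}\big(Q(u,v)Q(u,v')\big)\,d\nu$$
is symmetric in $v,v'$ and is a sum of inner products of polynomials. By polarization and Lemma 7, it equals a constant $c_0$ when $v=v'$ and a constant $c_1\le c_0$ otherwise. The averages $Q_I,Q_J$ of $Q(u,v)$ over finite sets $I,J\subset(u,u+1)$ therefore satisfy
$$\|Q_I-Q_J\|_\nu^2\le(c_0-c_1)\big(|I|^{-1}+|J|^{-1}\big).$$
As $|I|\to\infty$, they converge to a limit $Q(u)$ that does not depend on the sets chosen. Minkowski's determinant inequality gives $\det Q_I\ge1$. Passing to an almost surely convergent subsequence shows that $Q(u)$ is positive definite.

If $u<u'<u+1$, we may average over points of $(u',u+1)$. This gives
$$Q(u)=A[u,u']\,Q(u')\,A[u,u']^*.$$
Apply this to $(u,u')=(0,\frac12)$ and $(\frac12,1)$. Since $Q(1)=Q(0)$, we obtain $Q(0)=hQ(0)h^*$. Thus $h$ is similar to a unitary matrix. ∎

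### 6.5. Optimality

We use Grothendieck's theorem [18, Theorem 5.2]: for a probability measure, a closed subspace of $L^2$ that is contained in $L^\infty$ is finite dimensional.

*Proof of Theorem 3.* Let $Z$ be covariant and entire on a graph $\gamma$ that contains the analytic circle $\alpha$. The edges lying in $\alpha$ form a graph $\gamma'\le\gamma$. Let $V\subset L^2(\mu_{\gamma'})$ be the closed subspace of class functions of the holonomy $h$ around $\alpha$.

For $f\in V$, the class $Zf$ is gauge invariant and has a holomorphic representative over $\gamma'$. Average this representative over the compact gauge group of $\gamma'$. The result is invariant under the complex gauge group as well. It therefore has the form $\phi(h)$, where $\phi$ is a holomorphic class function on $G^{\mathbb C}$.

By Theorem 2(a), the semisimple part $h_s$ of $h$ almost surely generates a relatively compact subgroup of $G^{\mathbb C}$. It is then conjugate into the maximal compact subgroup $G$. Also, $h_s$ lies in the closure of the conjugacy class of $h$ [12]. Hence
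$$|\phi(h)|=|\phi(h_s)|\le\max_G|\phi|\qquad\nu\text{-almost surely}.$$
The closed subspace $ZV$ is thus contained in $L^\infty(\nu_{\gamma'})$, so $V$ is finite dimensional. This means that the distribution of the conjugacy class of $h$ under $\mu$ has finite support.

Under $\mu_0$ the holonomy $h$ is Haar distributed, so its conjugacy class does not have finite support. This proves that condition 3 implies condition 1. Theorem 1 shows that condition 1 implies conditions 2 and 4, and condition 2 clearly implies condition 3.

Finally, the elements whose eigenvalues all have modulus one form a closed subset of $G^{\mathbb C}$. This subset is proper, since it omits $\exp(i\xi)$ for every nonzero $\xi$ in the Lie algebra of $G$. By Theorem 2(a), condition 4 implies condition 1. ∎

For surjective transforms, the obstruction cannot be avoided by dropping the invariance of $\nu$. Let $\nu$ be any cylindrical measure for which polynomials are square integrable, as condition (1) requires in Hall's setting. Suppose that a consistent family of isometries maps each $L^2(\mu_{0,\gamma})$ onto the square integrable holomorphic functions. Suppose also that, as maps into functions, they commute with $\overline{\mathcal G}$ and $\mathrm{Diff}$. Then the norm on $\mathrm{Pol}$ is $\mathrm{Diff}$-invariant. The proof above, with Theorem 2(c) in place of Theorem 2(a), gives a contradiction.

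Some questions remain. We have not proved Theorem 2(b) for knotted contractible circles or for surfaces, and Theorem 2 does not address infinite or non-positive measures. We also make no claim that the transform (6) implements the reality conditions of Lorentzian gravity. Theorem 2(b) does, however, constrain any invariant probability measure proposed for that purpose.

## Appendix: The group $U(1)$

Write elements of $\mathbb C^*$ as $e^{r+i\theta}$. Let $m$ be uniform in $\theta$ and centred Gaussian in $r$, with variance $t/2$. The character of charge $q$ then has $\sigma_q=e^{tq^2}$. For $\mu=\mu_0$, the measure $\nu$ is the distribution of
$$A^{\mathbb C}(e)=e^{\,r_{a(e)}-r_{b(e)}}A(e)$$
on uncut edges. Here $A$ has distribution $\mu_0$, and the $r_x$ are independent Gaussians, also independent of $A$.

For an integer chain $c=\sum n_ee$ on an adapted graph, put
$$T_c(A)=\prod_eA(e)^{n_e},\qquad q_x(c)=\sum_{b(e)=x}n_e-\sum_{a(e)=x}n_e.$$
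The function $T_c$ has charge $q_x(c)$ at the site $x$, so (6) becomes
$$ZT_c=\exp\Big(-\frac t2\sum_xq_x(c)^2\Big)\,T_c.$$

Take $S=S_0$, and let $c$ run $n$ times around a loop.

- For a simple polygon with $p$ corners and uncut sides, there are $2p$ sites of charge $\pm n$. The factor is $e^{-tpn^2}$.
- For an analytic figure eight, the cuts at the crossing give four such sites. The factor is $e^{-2tn^2}$. Without the cuts it would be $1$.
- For an analytic circle, all charges vanish and the factor is $1$.

In the first two cases, every square summable Fourier series in the loop holonomy becomes a Laurent series that converges on all of $\mathbb C^*$. In the third case the holonomy stays on the unit circle and no smoothing occurs, in agreement with Theorems 2 and 3.

## References

[1] A. Ashtekar, J. Lewandowski, D. Marolf, J. Mourão, T. Thiemann, Coherent state transforms for spaces of connections, *J. Funct. Anal.* **135** (1996) 519–551; gr-qc/9412014.

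[2] B. C. Hall, The Segal–Bargmann "coherent state" transform for compact Lie groups, *J. Funct. Anal.* **122** (1994) 103–151.

[3] A. Ashtekar, J. Lewandowski, Representation theory of analytic holonomy $C^*$-algebras, in *Knots and Quantum Gravity*, ed. J. Baez, Oxford University Press, 1994.

[4] J. C. Baez, Generalized measures in gauge theory, hep-th/9310201.

[5] J. C. Baez, Diffeomorphism-invariant generalized measures on the space of connections modulo gauge transformations, hep-th/9305045.

[6] A. Ashtekar, J. Lewandowski, Differential geometry on the space of connections via graphs and projective limits, *J. Geom. Phys.* **17** (1995) 191–230.

[7] T. Thiemann, An account of transforms on $\overline{\mathcal A/\mathcal G}$, gr-qc/9511049.

[8] T. Thiemann, Reality conditions inducing transforms for quantum gauge field theory and quantum gravity, gr-qc/9511057; Complexifier coherent states for quantum general relativity, gr-qc/0206037.

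[9] T. Thiemann, Gauge field theory coherent states (GCS): I. General properties, hep-th/0005233.

[10] L. Freidel, E. R. Livine, Spin networks for noncompact groups, *J. Math. Phys.* **44** (2003) 1322–1356.

[11] A. Okołów, Hilbert space built over connections with a non-compact structure group, gr-qc/0406028.

[12] R. Steinberg, *Conjugacy Classes in Algebraic Groups*, Lecture Notes in Mathematics 366, Springer, 1974.

[13] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[14] H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, *Ann. of Math.* **68** (1958) 460–472.

[15] H. Cartan, Variétés analytiques réelles et variétés analytiques complexes, *Bull. Soc. Math. France* **85** (1957) 77–99.

[16] C. Ryll-Nardzewski, On stationary sequences of random variables and the de Finetti's equivalence, *Colloq. Math.* **4** (1957) 149–156. See also O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005, Theorem 1.1.

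[17] A. Ashtekar, J. Lewandowski, D. Marolf, J. Mourão, T. Thiemann, Quantization of diffeomorphism invariant theories of connections with local degrees of freedom, gr-qc/9504018.

[18] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
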